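# Singular SPDEs with pseudo-differential noise: well-posedness without a regularity gap, and the sharp order of the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the well-posedness theorems of Tang and Wang for singular SPDEs. In our version the required regularity does not depend on the order of the noise or of the linear drift, and the solution depends continuously on the data in the top norm. For a class of fluid models this gives Hadamard well-posedness in $H^s$ for every $s>d/2+1$, which is optimal for the class. We also show that noise with variable coefficients, of any order greater than one, can destroy local existence even for analytic data.

## 1. Known results and what is new

Tang and Wang [TW] study, on $\mathbb R^d$ or $\mathbb T^d$, equations of the form
$$dX=(\Pi\mathcal EX+b(X)+g(X))\,dt+\sum_k\gamma_k\Pi A_kX\circ d\beta_k+\sum_kh_k(t,X)\,dW_k.\tag{1.1}$$
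Here $\Pi$ is a projection, $\mathcal E$ is dissipative of order $2p_0$, and $g$ loses $q_0$ derivatives. The $A_k$ are nearly skew-adjoint operators of order $r_0$, and those that depend on $x$ have order at most one.

Their abstract Theorem 2.1 uses Hilbert spaces $\mathbb H\hookrightarrow\mathbb M$. The space $\mathbb M$ must contain the values of all coefficients, carry a monotonicity estimate, and control the growth of the $\mathbb H$-norm. As a result, their Theorem 3.1, with $\mathbb H=H^s$ and $\mathbb M=H^\theta$, requires
$$s>\theta+\max\{q_0,2r_0,2p_0\},\tag{1.2}$$
and the applications need $\theta>d/2+1$.

The theory was developed further in [Ta, KTW, AGMT]. The paper [KTW] adds jumps and compressible flows, and works with a restricted Feller property between different topologies. The recent paper [AGMT], on the Córdoba–Córdoba–Fontelos (CCF) equation, still requires $s>\frac32+\max\{1,2r_0\}$.

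Better ranges are known for the Euler equations with special noises. See [GV, BMS] for noise that loses no derivatives, and [CHLN, Go1] for transport noise in Sobolev spaces of integer order. Jiao and Romito [JR] observe that higher energy estimates do not close for variable-coefficient noise of order above one.

We prove the following.

1. **A stronger abstract theorem (Theorem 1).** Growth need not be controlled by the weak norm, and linear terms of any order are allowed. We also obtain a time-integrated blow-up criterion and continuous dependence in the strong norm.
2. **No regularity gap (Theorems 2 and 3).** The terms $2r_0$ and $2p_0$ disappear from (1.2). For the fluid models the remaining extra derivative disappears too.
3. **Sharpness of order one (Theorem 4).** For every $r>1$, two skew-adjoint noises of order $r$ can make analytic data lose regularity instantly, almost surely. In contrast, one elliptic differential noise of any order on $\mathbb T$ is harmless (Theorem 3).

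For $h=0$, or for smooth pointwise $h$, the thresholds compare as follows.

| Model | [TW], [AGMT]: $s>$ | Here: $s>$ |
|---|---|---|
| MHD, Euler, aggregation–diffusion | $\frac d2+1+\max\{1,2r_0,2p_0\}$ | $\frac d2+1$ |
| SQG | $2+\max\{1,2r_0\}$ | $2$ |
| Camassa–Holm, CCF | $\frac32+\max\{1,2r_0\}$ | $\frac32$ |
| KdV | $\frac32+\max\{3,2r_0\}$ | $\frac32$ |

Zero noise is allowed, and the Euler equations are ill-posed in $H^{d/2+1}(\mathbb R^d)$ for $d=2,3$ [BL]. So the threshold is optimal for the class, though not for each individual model.

## 2. Statements

### 2.1 The abstract theorem

Let $\Lambda\ge1$ be self-adjoint on a separable real Hilbert space. Let $H_\sigma$ be its Hilbert scale, with $\|u\|_\sigma=\|\Lambda^\sigma u\|_0$. Put $H_\infty=\bigcap H_\sigma$ and $P_n=1_{[1,n]}(\Lambda)$. Fix $\theta<s$.

Let $\beta_k,W_k$ be independent Brownian motions for a filtration satisfying the usual conditions. Consider
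$$dX=(LX+F(t,X))\,dt+\sum_kB_kX\,d\beta_k+\sum_kG_k(t,X)\,dW_k,\qquad X(0)=X_0.\tag{2.1}$$
We usually suppress $t$.

For a Hilbert norm $|\cdot|$, vectors $u,f$, and a sequence $g=(g_k)$, put $|g|^2=\sum|g_k|^2$ and
$$I(u,f,g)=2(f,u)+|g|^2,\qquad Q(u,g)=\Big(\sum_k(g_k,u)^2\Big)^{1/2}.$$
Call $(u,f,g)$ **$(\kappa,a)$-balanced** in $|\cdot|$ if
$$I\le\kappa(a+|u|^2)\quad\text{and}\quad Q\le\sqrt\kappa\,(a+|u|^2).$$

**(L)** There is $r\ge0$ such that, for every $\sigma$, the linear maps $L:H_{\sigma+2r}\to H_\sigma$ and $B:H_{\sigma+r}\to\ell^2(H_\sigma)$ are bounded. For every $\sigma$ there is $c_\sigma$ such that $(u,Lu,Bu)$ is $(c_\sigma,0)$-balanced in $\|\cdot\|_\sigma$ for all $u\in H_\infty$.

**(N)** There are Borel maps $F_n,G_n$ from $[0,\infty)\times H_s$ to $H_s$ and $\ell^2(H_s)$, positive numbers $\lambda_{n,l}\to0$ as $n,l\to\infty$, and locally integrable functions $K_N(t),K_{N,n}(t)$, such that the following hold for $\|u\|_s,\|v\|_s\le N$.

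- **(N1)** We have $\|F_n(u)\|_\theta+\|G_n(u)\|_\theta^2\le K_N$, and $F_n(u)\to F(u)$, $G_n(u)\to G(u)$ in $\|\cdot\|_\theta$. If $u_n\to u$ in $C([0,T];H_\theta)$ with a uniform bound in $H_s$, then $\int_0^T\langle F_n(u_n)-F(u),y\rangle_\theta\,dt\to0$ for all $y\in H_\theta$.
- **(N2)** We have $\|F_n(0)\|_s+\|G_n(0)\|_s^2\le K_{N,n}$. On this ball, $F_n$ and $G_n$ are Lipschitz for $\|\cdot\|_s$, with constants $K_{N,n}$ and $K_{N,n}^{1/2}$.
- **(N3)** The triple $(u,F_n(u),G_n(u))$ is $(K_N,1)$-balanced in $\|\cdot\|_s$.
- **(N4)** The triple $(u-v,F_n(u)-F_l(v),G_n(u)-G_l(v))$ is $(K_N,\lambda_{n,l})$-balanced in $\|\cdot\|_\theta$.

Two optional hypotheses give further conclusions.

**(T)** A Borel function $\kappa(t,u)\ge0$ is upper semicontinuous in $u\in H_s$ and at most $K_N(t)$ for $\|u\|_s\le N$. For each $(t,u)$, the triple in (N3) is $(\kappa(t,u),1)$-balanced for all large $n$.

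**(H)** For some $\sigma>s$, the maps $F_n,G_n$ send $H_\sigma$ into $H_\sigma$ and $\ell^2(H_\sigma)$. The triple in (N3) is $(K_N,1)$-balanced in $\|\cdot\|_\sigma$ whenever $u\in H_\sigma$ and $\|u\|_s\le N$.

A **solution** is a pair $(X,\rho)$ consisting of a bounded stopping time and an adapted process stopped at $\rho$. We require that, almost surely, $X$ is continuous in $H_\theta$, is bounded in $H_s$, and satisfies (2.1) in $H_{\theta-2r}$ on $[0,\rho]$.

**Theorem 1.** Assume (L) and (N), and let $X_0$ be $\mathcal F_0$-measurable with values in $H_s$.

1. There are a stopping time $\tau^*>0$ and a process $X$ on $[0,\tau^*)$ such that the solutions are exactly the pairs $(X(\cdot\wedge\rho),\rho)$ with $\rho<\tau^*$ bounded. On $\{\tau^*<\infty\}$ we have $\limsup_{t\uparrow\tau^*}\|X(t)\|_s=\infty$ a.s.
2. Under (T), $\int_0^{\tau^*}\kappa(t,X(t))\,dt=\infty$ a.s. on $\{\tau^*<\infty\}$.
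3. Under (H), $X\in C([0,\tau^*);H_s)$ a.s. Suppose $X_0^i\to X_0$ in $H_s$ in probability, with maximal solutions $(X^i,\tau_i^*)$. Then, for every stopping time $\rho<\tau^*$ and every $\varepsilon>0$,
$$\mathbb P\Big(\tau_i^*>\rho,\ \sup_{t\le\rho}\|X^i-X\|_s<\varepsilon\Big)\to1.$$
4. Suppose (T) holds with $\kappa\le K(t,\|u\|_\theta)$, where $K$ is locally integrable in $t$ and increasing in its second argument. Let $1\le V\in C^2[0,\infty)$ be increasing, concave and unbounded. Suppose that, with $I,Q$ taken in $\|\cdot\|_\theta$,
$$V'(\|u\|_\theta^2)\,I(u,F(u),G(u))+2V''(\|u\|_\theta^2)\,Q(u,G(u))^2\le k(t)V(\|u\|_\theta^2)$$
for some $k\in L^1_{\rm loc}$. Then $\tau^*=\infty$ a.s.

After rescaling a norm, every dense Hilbert embedding $\mathbb H\hookrightarrow\mathbb M$ has the form $H_1\hookrightarrow H_0$. Assumption (A) of [TW] then gives (N) and (T), with $L=B=0$ and with $\kappa$ depending on $u$ only through $\|u\|_{\mathbb M}$. Part 1 needs no such control by the weak norm.

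### 2.2 Pseudo-differential noise

Work with $\mathbb R^m$-valued functions on $\mathbb R^d$ or $\mathbb T^d$. All operators preserve real functions, and $OPS^\nu$ denotes the standard class $OPS^\nu_{1,0}$.

Let $\Pi$ be a Fourier multiplier that is an orthogonal projection. Take $\Lambda=(1-\Delta)^{1/2}$ and $H_\sigma=\Pi H^\sigma$. Let $\mathcal E$ be a Fourier multiplier of polynomial growth with $\langle\mathcal Eu,u\rangle_0\le0$. For $(\gamma_k)\in\ell^2$, the Itô form of (1.1) corresponds to
$$B_k=\gamma_k\Pi A_k\Pi,\qquad L=\Pi\mathcal E+\tfrac12\sum_kB_k^2.$$

Fix $p\ge1$ and $r_0\ge0$. Assume that each $A=A_k$ has one of the following types, with bounds uniform in $k$.

- **(a)** $A$ is a Fourier multiplier with measurable matrix symbol of size $O(\langle\xi\rangle^{r_0})$. For $C=\Pi A\Pi$, both $C+C^*$ and $[C^*,C]$ are bounded on $L^2$. Every skew-adjoint multiplier of this growth qualifies.
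- **(b)** $A=S_0+S_1+R$. Here $S_0\in OPS^p$ is a scalar skew-adjoint multiplier, $S_1\in OPS^{2-p}$ is scalar and skew-adjoint, and $R\in OPS^{1-p}$ is matrix-valued. The symbol of $\Pi$ agrees with a symbol of order zero for large $|\xi|$.
- **(c)** $A$ is diagonal, with entries of the form $S_0+S_1+R$ above. Either $\Pi$ commutes with $A$, or $\Pi\in OPS^0$ is diagonal.

Assumption (D) of [TW] gives types (a) and (c), with $p=1$. Type (b) includes transport and transport-stretching noise with the Leray projection.

Let $J_n=\phi(D/n)$ be Friedrichs mollifiers, with $\phi$ an even Schwartz function, $0\le\phi\le1$ and $\phi(0)=1$.

**Theorem 2.** In this setting (L) holds. Hence Theorem 1 applies to every $(F,G)$ satisfying (N), whatever the orders of $\mathcal E$ and the $A_k$. If also
$$\|G(u)\|_s^2+\sup_n|\langle J_nF(u),J_nu\rangle_s|\le K_N\qquad(\|u\|_s\le N),\tag{2.2}$$
then $X$ is continuous in $H_s$ even without (H).

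In [TW], the assumptions on the nonlinear terms serve to verify (N), (T) and (2.2). Theorem 2 therefore removes $2r_0$ and $2p_0$ from (1.2).

### 2.3 Fluid models

Let each $\mathsf M_j$ be a Fourier multiplier with bounded symbol, taking $\mathbb R^m$-valued functions to real symmetric matrix-valued functions. Put
$$g(u)=-\Pi\sum_{j=1}^d\mathsf M_j(u)\partial_ju,\qquad \mathcal B(u)=\|u\|_{W^{1,\infty}}+\sum_j\|\mathsf M_j(u)\|_{W^{1,\infty}}.$$
Let $b(t,u)\in H_s$ and $h(t,u)\in\ell^2(H_s)$ be Borel. Assume that, for $\nu\in\{s-1,s\}$ and $\|u\|_s,\|v\|_s\le N$,
$$\|b(u)-b(v)\|_\nu^2+\|h(u)-h(v)\|_\nu^2\le K_N\|u-v\|_\nu^2.\tag{2.3}$$
Assume also that, for $\nu=s$ and for one $\nu>s$,
$$\|b(u)\|_\nu\le k(t,u)(1+\|u\|_\nu),\qquad\|h(u)\|_\nu^2\le k(t,u)(1+\|u\|_\nu^2).\tag{2.4}$$
Here $k$ is Borel, upper semicontinuous in $u\in H_s$, and at most $K_N(t)$ for $\|u\|_s\le N$.

**Theorem 3.** Let $s>d/2+1$. Under the assumptions of §2.2, (2.3) and (2.4), equation (1.1) satisfies conclusions 1 and 3 of Theorem 1 with $\theta=s-1$. Moreover,
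$$\int_0^{\tau^*}\big(\mathcal B(X)+k(t,X)\big)\,dt=\infty\quad\text{a.s. on }\{\tau^*<\infty\}.$$
The same holds on $\mathbb T$, with $m=1$, $\Pi=1$ and $\mathcal E=0$, if $A_1$ is any skew-adjoint elliptic differential operator with smooth coefficients and the other $A_k$ have type (b) with $p=1$.

The models in the table are checked in §5. Conditions (2.3) and (2.4) hold for finitely many $h_k(u)=\Pi f_k(u)$, with $f_k$ smooth and $f_k(0)=0$. If $h$ is only known to satisfy condition $(F_h')$ of [TW], with its parameter $l$, they hold for $s>d/2+l+1$, again independently of all operator orders.

### 2.4 Order one is sharp

On $\mathbb T$, let $r>1$ and $E=(1-\partial^2)^{(r-1)/4}$. Define the real skew-symmetric operators of order $r$
$$A_1=E(\cos x\,\partial+\partial\cos x)E,\qquad A_2=E(\sin x\,\partial+\partial\sin x)E,$$
where the functions act by multiplication.

**Theorem 4.** Let $u^0$ be real-analytic and not a trigonometric polynomial. Let $\tau$ be a bounded stopping time. Suppose $u$ is adapted, has continuous Fourier coefficients, and solves the Itô form of
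$$du=A_1u\circ d\beta_1+A_2u\circ d\beta_2,\qquad u(0)=u^0\tag{2.5}$$
coefficientwise on $[0,\tau]$. If $u\in L^\infty(0,\tau;L^2)\cap L^2(0,\tau;H^{r-1})$ a.s., then $\tau=0$ a.s.

In particular, (2.5) has no local solution in any $H^s$ with $s\ge r-1$.

## 3. Four lemmas

Assume (L). An equivalent Hilbert norm on $H_\sigma$ is called **$c$-admissible** if $(u,Lu,Bu)$ is $(c,0)$-balanced in it for all $u\in H_\infty$.

The first lemma is standard degenerate linear theory.

**Lemma 1.** Let $\rho$ be a bounded stopping time, and let $u(\rho)\in H_\sigma$ be $\mathcal F_\rho$-measurable. Let $f,g$ be progressive, with $\|f\|_\sigma+\|g\|_\sigma^2$ locally integrable a.s. Then
$$du=(Lu+f)\,dt+\sum B_ku\,d\beta_k+\sum g_k\,dW_k,\qquad t\ge\rho,$$
has a solution continuous in $H_\sigma$. Up to any stopping time, it is unique among adapted processes continuous in some $H_\nu$. It satisfies
$$\mathbb E\sup_{[\rho,\rho+T]}\|u\|_\sigma^2\le C_{\sigma,T}\,\mathbb E\Big[\|u(\rho)\|_\sigma^2+\Big(\int_\rho^{\rho+T}\|f\|_\sigma\Big)^2+\int_\rho^{\rho+T}\|g\|_\sigma^2\Big].\tag{3.1}$$
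In every $c$-admissible norm on $H_\sigma$, there is a continuous local martingale $M$ with
$$d|u|^2\le\big(c|u|^2+I(u,f,g)\big)dt+dM,\qquad 4Q(u,g)^2\le\frac{d\langle M\rangle}{dt}\le4\big(c|u|^4+Q(u,g)^2\big).\tag{3.2}$$

*Proof.* By shifting time and localizing, assume that $\rho=0$ and that the right side of (3.1) is finite. Uniqueness follows from Itô's formula in $H_{\nu-2r}$, (L) and Gronwall's inequality.

First let the data take values in the range of $P_m$. For $n\ge m$, solve the equation on the range of $P_n$ with the bounded operators $P_nL$ and $P_nB$. These satisfy (L) with the same constants, since $P_n$ is orthogonal in every $H_\nu$. Itô's formula, the Burkholder–Davis–Gundy inequality and Gronwall's inequality give (3.1) for the solutions $u_n$ at every index $\nu$, uniformly in $n$.

The errors $(1-P_n)Lu_n$ and $(1-P_n)Bu_n$ therefore tend to zero in mean square at every index, uniformly on $[0,T]$. Repeat the energy estimate for $u_n-u_l$. Each extra term is the product of an error with a factor bounded in mean square, so it tends to zero. Thus $u_n$ converges in $L^2(\Omega;C([0,T];H_\nu))$ for every $\nu$, and the limit is a solution satisfying (3.1).

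For general data, apply $P_m$ to the data and let $m\to\infty$, using linearity and (3.1).

For the smooth solutions, Itô's formula gives (3.2) with
$$dM=2\sum q_k(u)\,d\beta_k+2\sum(g_k,u)\,dW_k,\qquad q_k(u)=(B_ku,u).$$
The $\ell^2$-valued quadratic form $q$ is bounded by $\sqrt c\,|u|^2$. By polarization it extends continuously to $H_\sigma$. Hence (3.2) passes to the limit. ∎

**Lemma 2.** In Lemma 1, suppose that $(u,f,g)$ is $(\kappa_t,a)$-balanced on $[\rho,\tau)$ in a $c$-admissible norm, with $a>0$. Then, for $A,z>0$,
$$\mathbb P\Big(\int_\rho^\tau(c+\kappa_t)\,dt\le A,\ \ \sup_{[\rho,\tau]}\frac{a+|u|^2}{a+|u(\rho)|^2}>e^{A+z}\Big)\le e^{-z^2/(8A)}.$$

*Proof.* By (3.2),
$$d\log(a+|u|^2)\le(c+\kappa_t)\,dt+d\widetilde M,\qquad d\langle\widetilde M\rangle\le4(c+\kappa_t)\,dt.$$
Apply the exponential martingale inequality. ∎

The next lemma replaces the cut-off used in [TW]. The Cauchy lemmas of [GZ, Go2] use exit times for the norm in which the sequence is Cauchy. Here the stopping times are arbitrary, so they may be exit times for a stronger norm.

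**Lemma 3.** Let $X_n$ be continuous adapted processes in a separable Banach space, and let $\tau_n$ be uniformly bounded stopping times. Suppose that
$$d_{n,m}:=1\wedge\sup_{t\le\tau_n\wedge\tau_m}\|X_n-X_m\|\to0$$
in probability as $n,m\to\infty$. Then, along a subsequence and with $\tau=\limsup\tau_n$, the following hold.

- **(i)** If $t\ge0$ is rational, $E\subset\{\tau>t\}$ and $\mathbb P(E\cap\{\tau_n>t\})\to0$, then $\mathbb P(E)=0$.
- **(ii)** There is a continuous adapted process $X$ on $[0,\tau)$ such that, a.s., $\sup_{[0,t\wedge\tau_n]}\|X_n-X\|\to0$ for every $t<\tau$.

*Proof.* Pass to a subsequence with $\mathbb Ed_{n,m}\le2^{-n}$ for $m>n$. By a diagonal argument, we may assume that $1_{\{\tau_n>t\}}$ converges weakly in $L^2(\Omega)$ to some $p_t\ge0$ for each rational $t$.

Then $\mathbb P(\tau_n>t,\ p_t=0)\to0$. After a further extraction, these probabilities are summable for each rational $t$. By Borel–Cantelli, $p_t>0$ a.s. on $\{\tau>t\}$. Since $\mathbb P(E\cap\{\tau_n>t\})\to\mathbb E[1_Ep_t]$, this proves (i).

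Put $Z_m=\sum_{n<m}n\,d_{n,m}$, so that $\mathbb EZ_m\le2$. Fix a rational $t$. Let $E$ be the event that $\tau>t$ and that, for every integer $R$, only finitely many $m$ satisfy both $\tau_m>t$ and $Z_m\le R$. For each $R$,
$$\limsup_m\mathbb P(E\cap\{\tau_m>t\})\le\sup_m\mathbb P(Z_m>R)\le2/R.$$
Hence $\mathbb P(E)=0$ by (i).

So, a.s. on $\{\tau>t\}$, there are an $R$ and infinitely many $m$ with $\tau_m>t$ and $Z_m\le R$. For these $m$ and all $n<m$,
$$1\wedge\sup_{[0,t\wedge\tau_n]}\|X_n-X_m\|\le R/n.$$
These $X_m$ therefore converge uniformly on $[0,t]$, and their limit $X$ satisfies the same bound for every $n$. In particular, the limits for different $t$ agree.

Finally, on $\{t<\tau\}$ we have $X(t)=\lim_jX_{n_j}(t)$, where $n_j=\min\{n\ge j:\tau_n>t\}$. So $X$ is adapted. ∎

The last lemma is an infinitesimal, stochastic form of nonlinear interpolation. For the deterministic idea see [BS, ABITZ].

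For $\sigma\ge s$, $\mu>0$ and $u\in H_\theta$, set
$$v=(1+\mu^{-1}\Lambda^{2(\sigma-\theta)})^{-1}u,\qquad e=\mu\|u-v\|_\theta^2,\qquad|u|_\mu^2=\|v\|_\sigma^2+e.$$
This is the minimum of $\|u'\|_\sigma^2+\mu\|u''\|_\theta^2$ over decompositions $u=u'+u''$. It defines an equivalent Hilbert norm on $H_\theta$, with spectral weight
$$(\lambda^{-2\sigma}+\mu^{-1}\lambda^{-2\theta})^{-1}.\tag{3.3}$$

**Lemma 4.** The norm $|\cdot|_\mu$ is $c$-admissible with $c=\max(c_\theta,c_\sigma)$. Assume (N), and let $\|u\|_s\le N$. Suppose $(v,F_n(v),G_n(v))$ is $(\kappa,1)$-balanced in $\|\cdot\|_\sigma$ for all large $n$. Then, in $|\cdot|_\mu$,
$$I(u,F(u),G(u))\le\kappa(1+\|v\|_\sigma^2)+K_Ne,\qquad Q(u,G(u))\le\sqrt\kappa\,(1+\|v\|_\sigma^2)+\sqrt{K_N}\,e.$$

*Proof.* Put $w=u-v$, so that $\Lambda^{2\sigma}v=\mu\Lambda^{2\theta}w$. For any decomposition $f=f'+f''$ with $f'\in H_\sigma$ and $f''\in H_\theta$,
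$$(f,u)_\mu=\langle f',v\rangle_\sigma+\mu\langle f'',w\rangle_\theta,\qquad|f|_\mu^2\le\|f'\|_\sigma^2+\mu\|f''\|_\theta^2.$$
Decompose $g$ likewise, and indicate the norm by a subscript. Then
$$I_\mu(u,f,g)\le I_\sigma(v,f',g')+\mu I_\theta(w,f'',g''),\qquad Q_\mu(u,g)\le Q_\sigma(v,g')+\mu Q_\theta(w,g'').$$

For admissibility, take $(f,g)=(Lu,Bu)$ and $(f',g')=(Lv,Bv)$.

For the second claim, take $(f,g)=(F_n(u),G_n(u))$ and $(f',g')=(F_n(v),G_n(v))$. Since $\|v\|_s\le N$, (N4) applies to the remainder. Let $n\to\infty$, using (N1). ∎

## 4. Proof of Theorem 1

Along a path that is continuous in $H_\theta$, the $H_s$-norm is lower semicontinuous. The first time it exceeds a given level is therefore a stopping time.

### Part 1

**Uniqueness.** Letting $n=l\to\infty$ in (N4) shows that $(u-v,F(u)-F(v),G(u)-G(v))$ is $(K_N,0)$-balanced in $\|\cdot\|_\theta$. Apply Lemma 2 to the difference of two solutions, stopped when either $H_s$-norm exceeds $N$. Let $a\to0$, then $z\to\infty$, then $N\to\infty$. The solutions agree on their common interval.

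**Closing an interval.** Let $\tau$ be a bounded stopping time. Let $X$ be adapted on $[0,\tau)$, continuous in $H_\theta$ and a.s. bounded in $H_s$. Define
$$Z(t)=X_0+\int_0^{t\wedge\tau}(LX+F(X))\,dt'+\sum\int_0^{t\wedge\tau}B_kX\,d\beta_k+\sum\int_0^{t\wedge\tau}G_k(X)\,dW_k.\tag{4.1}$$
This process is continuous in $H_{\theta-2r}$. If $Z=X$ on $[0,\tau)$, then $Z$ is bounded in $H_s$ on $[0,\tau]$. By interpolation it is continuous in $H_\theta$, so $(Z,\tau)$ is a solution.

**Every solution extends strictly.** Let $(Y,\rho)$ be a solution, possibly with $\rho=0$. Choose an $\mathcal F_\rho$-measurable integer $N\ge1+\sup\|Y\|_s$. The construction and the estimates (4.2) and (4.3) below are carried out on each event $\{N=j\}$ and then combined.

Let $\pi_N$ be the radial retraction onto the ball of radius $N$ in $H_s$. Put $X_n=Y$ on $[0,\rho]$. After time $\rho$, let $X_n$ solve (2.1) with $F_n\circ\pi_N$ and $G_n\circ\pi_N$ in place of $F$ and $G$. The linear terms are not regularized. By (N2) and (3.1), Picard iteration gives such a process, continuous in $H_s$ after $\rho$. Set
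$$\tau_n=(\rho+1)\wedge\inf\{t\ge\rho:\|X_n\|_s\ge N\}.$$

By (N4) and Lemma 2 with $a=\lambda_{n,l}$,
$$\sup_{t\le\tau_n\wedge\tau_l}\|X_n-X_l\|_\theta\to0\quad\text{in probability}.\tag{4.2}$$
If $\tau_n<\rho+\delta$ with $\delta<1$, then $1+\|X_n\|_s^2$ has grown by at least the factor $(1+N^2)/(1+(N-1)^2)>1$. For fixed $N$, the integral $\int_\rho^{\rho+\delta}(c_s+K_N)\,dt$ tends to zero with $\delta$, uniformly in $\omega$. So (N3) and Lemma 2 give
$$\lim_{\delta\to0}\sup_n\mathbb P(\tau_n<\rho+\delta)=0.\tag{4.3}$$

Apply Lemma 3 in $H_\theta$ to obtain $X$ and $\tau$. By Fatou's lemma and (4.3), $\tau>\rho$ a.s. By lower semicontinuity, $\|X\|_s\le N$ on $[0,\tau)$.

It remains to identify $X$ with the process $Z$ in (4.1). Put $\lambda_n=\limsup_l\lambda_{n,l}$, which tends to zero. By (N4) and (N1),
$$\|G_n(u)-G(v)\|_\theta^2\le K_N\big(\lambda_n+\|u-v\|_\theta^2+4\|u-v\|_\theta\big).$$
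Lemma 3(ii) and dominated convergence give, a.s.,
$$\int_\rho^{\tau\wedge\tau_n}\big(\|X_n-X\|_\theta^2+\|G_n(X_n)-G(X)\|_\theta^2\big)\,dt\to0.$$
Thus the $L$-term and the stochastic integrals in $X_n-Z$ tend to zero in probability in $H_{\theta-2r}$, uniformly up to $\tau\wedge\tau_n$. For the $F$-term, fix $t<\tau$ and apply (N1) pathwise along the indices with $\tau_n>t$. We obtain, for rational $t$ and $y\in H_\infty$,
$$1_{\{t<\tau\wedge\tau_n\}}\langle X(t)-Z(t),y\rangle_\theta\to0\quad\text{in probability}.$$
By Lemma 3(i), $\langle X(t)-Z(t),y\rangle_\theta=0$ a.s. on $\{t<\tau\}$. Hence $X=Z$ on $[0,\tau)$, and $(Z,\tau)$ is a strict extension of $(Y,\rho)$.

**Maximality.** By uniqueness, the terminal times of solutions are closed under finite maxima. Their essential supremum $\tau^*$ is therefore an increasing limit of terminal times, and the corresponding solutions patch to a process $X$ on $[0,\tau^*)$. By strict extension, every terminal time is smaller than $\tau^*$ a.s. Put
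$$\zeta_N=N\wedge\tau^*\wedge\inf\{t<\tau^*:\|X(t)\|_s>N\}.$$
Closing the interval $[0,\zeta_N)$ gives a solution. Hence $\zeta_N<\tau^*$ for all $N$, which is the blow-up assertion. Note also that $\zeta_N\uparrow\tau^*$.

### Part 2

Use Lemma 4 with $\sigma=s$. For $u\in H_s$, as $\mu\to\infty$ we have $|u|_\mu\uparrow\|u\|_s$, $v\to u$ in $H_s$, and $e\to0$. Also $e\le\|u\|_s^2$.

For $\|u\|_s\le N$, the triple $(u,F(u),G(u))$ is $(\kappa_\mu,1)$-balanced in $|\cdot|_\mu$, where
$$\kappa_\mu=2\kappa(t,v)+2K_N(e+e^2).$$
These functions are dominated by a multiple of $K_N$, and $\limsup_\mu\kappa_\mu\le2\kappa(t,u)$.

Let $E=\{\tau^*\le T,\ \int_0^{\tau^*}\kappa(t,X)\,dt<R\}$ and $A=cT+2R$. For fixed $N$, on $E$ we have $\int_0^{\zeta_N}(c+\kappa_\mu)\,dt\le A$ for all large $\mu$. Lemma 2 and Fatou's lemma give
$$\mathbb P\Big(E\cap\Big\{\sup_{t\le\zeta_N}(1+\|X\|_s^2)>e^{A+z}(1+\|X_0\|_s^2)\Big\}\Big)\le e^{-z^2/(8A)}.$$
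Let $N\to\infty$ and use Part 1. This yields $\mathbb P(E)\le e^{-z^2/(8A)}$ for every $z$, so $\mathbb P(E)=0$.

### Part 3

Take $\sigma$ from (H). Put $\mu_j=4^{j(\sigma-\theta)}$ and $\omega_j=4^{-j(\sigma-s)}$, and define
$$\Theta_n(u)=\sum_{j\ge n}\omega_j|u|_{\mu_j}^2,\qquad a_n=\sum_{j\ge n}\omega_j.$$
By (3.3), the spectral weight of the $j$th term is within a factor of two of
$$\lambda^{2s}\min\big\{(\lambda/2^j)^{2(\sigma-s)},\ (2^j/\lambda)^{2(s-\theta)}\big\}.$$
Consequently,
$$C^{-1}\|(1-P_{2^n})u\|_s^2\le\Theta_n(u)\le C\|u\|_s^2,\qquad\Theta_n(u)\downarrow0\quad(u\in H_s).\tag{4.4}$$

By Lemma 4, when $\|u\|_s\le N$ the triple $(u,F(u),G(u))$ is $(K_N,1)$-balanced in each $|\cdot|_\mu$. Under addition of squared norms, $I$ is additive and $Q$ is subadditive. So Lemma 2 applies to every finite partial sum of $\Theta_n$, with $a=a_n$ and $A=\int_0^N(c+K_N)\,dt$. By monotone convergence,
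$$\mathbb P\Big(\sup_{t\le\zeta_N}\Theta_n(X)>e^{A+z}\big(a_n+\Theta_n(X_0)\big)\Big)\le e^{-z^2/(8A)}.\tag{4.5}$$
Thus the $H_s$-continuous processes $P_{2^n}X$ converge to $X$ in $H_s$, uniformly on $[0,\zeta_N]$, in probability. This proves continuity.

For stability, let $\zeta^i_N$ be the corresponding times for $X^i$, and put $\eta_i=\zeta_N\wedge\zeta^i_{N+1}$. As in the uniqueness proof, Lemma 2 gives $\sup_{t\le\eta_i}\|X^i-X\|_\theta\to0$ in probability. This controls $P_{2^n}(X^i-X)$ in $H_s$ for each fixed $n$.

For the high frequencies, apply (4.4) and (4.5) to both solutions, using
$$\Theta_n(X_0^i)\le2\Theta_n(X_0)+2C\|X_0^i-X_0\|_s^2.$$
Letting $i\to\infty$ and then $n\to\infty$ gives $\sup_{t\le\eta_i}\|X^i-X\|_s\to0$ in probability.

If $\zeta_N>0$ and this supremum is less than one, then $\|X^i(\eta_i)\|_s<N+1$. Continuity of $X^i$ then forces $\eta_i=\zeta_N<\zeta_{N+1}^i<\tau_i^*$. Since $\mathbb P(\rho<\zeta_N)\to1$ as $N\to\infty$, the claim follows.

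### Part 4

Put $y=\|X\|_\theta^2$. Concavity gives $yV'(y)\le V(y)$. By (3.2) and the hypothesis,
$$dV(y)\le(c_\theta+k)V(y)\,dt+V'(y)\,dM.$$
So $\exp(-\int_0^t(c_\theta+k))V(y)$, stopped at $\zeta_N$, is a nonnegative local supermartingale. The maximal inequality, conditional on $\mathcal F_0$, is uniform in $N$. It shows that $\sup_{t<\tau^*}y<\infty$ a.s. on $\{\tau^*<\infty\}$. By Part 2, this event is null. ∎

## 5. Proofs of Theorems 2 and 3

We use the standard pseudo-differential calculus. Orders add under composition, adjoints have the same order, and $OPS^\nu$ maps $H^\sigma$ to $H^{\sigma-\nu}$. A commutator gains one order when one factor is scalar. These statements are uniform over bounded sets of symbols. They remain valid modulo smoothing operators, meaning operators bounded from $H^{-n}$ to $H^n$ for every $n$.

### Proof of Theorem 2

Cancellation estimates of this kind appear in [TW], and with the Leray projection in [Go1, KTW, JR]. We give a short proof in the form needed here.

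Let $\Gamma$ range over a bounded set of scalar self-adjoint multipliers in $OPS^{2\sigma}$. For $C=\Pi A\Pi$, define
$$\Gamma_1=C^*\Gamma+\Gamma C,\qquad\Gamma_2=C^*\Gamma_1+\Gamma_1C.$$
Then
$$2\langle\Gamma Cu,u\rangle_0=\langle\Gamma_1u,u\rangle_0,\qquad2\langle\Gamma C^2u,u\rangle_0+2\langle\Gamma Cu,Cu\rangle_0=\langle\Gamma_2u,u\rangle_0.\tag{5.1}$$
We claim that $\Gamma_1$ and $\Gamma_2$ are uniformly bounded from $H^\sigma$ to $H^{-\sigma}$.

For type (a), this follows from
$$\Gamma_1=\Gamma(C+C^*),\qquad\Gamma_2=\Gamma\big((C+C^*)^2+[C^*,C]\big).$$

For type (b), $\Pi$ belongs to $OPS^0$ modulo a smoothing operator. Since $\Gamma$ commutes with $\Pi$ and $S_0$,
$$\Gamma_1=\Pi\big([\Gamma,S_1]+R^*\Gamma+\Gamma R\big)\Pi$$
has order $2\sigma+1-p$. Since $\Gamma_1=\Pi\Gamma_1\Pi$,
$$\Gamma_2=\Pi\big([\Gamma_1,S_0+S_1]+R^*\Gamma_1+\Gamma_1R\big)\Pi.$$
This has order $2\sigma$, because $S_0+S_1$ is scalar of order $p$.

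For type (c) with diagonal $\Pi$, apply (b) entry by entry. If instead $\Pi$ commutes with $A$, apply (b) entry by entry with the identity projection, and then restrict to the range of $\Pi$.

This proves the claim. Take $\Gamma=\Lambda^{2\sigma}$ in (5.1), and use $\sum\gamma_k^2<\infty$ and $\langle\mathcal Eu,u\rangle_\sigma\le0$. This gives (L) for any sufficiently large $r$.

Now assume (2.2). We adapt the continuity argument of [TW]. Put $D_n(u)=-2\langle J_n\mathcal Eu,J_nu\rangle_s$. This is the integral of $\phi(\xi/n)^2$ against a nonnegative spectral density, whose total mass we call $D(u)\in[0,\infty]$. Consider
$$y_n(t)=\|J_nX(t\wedge\zeta_N)\|_s^2+\int_0^{t\wedge\zeta_N}D_n(X)\,dt'.$$
Apply Itô's formula, (2.2), and the claim with $\Gamma=J_n^2\Lambda^{2s}$. The absolute value of the drift of $y_n$ and the density of its quadratic variation are bounded by one deterministic integrable function, independent of $n$. Hence $(y_n)$ is tight in $C[0,N]$.

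Given $\varepsilon>0$, the reverse Fatou lemma shows that, with probability at least $1-\varepsilon$, infinitely many $y_n$ lie in one compact set. Their pointwise limit
$$\|X(t\wedge\zeta_N)\|_s^2+\int_0^{t\wedge\zeta_N}D(X)\,dt'$$
is therefore a.s. finite and continuous. So $\|X\|_s$ is continuous. Together with weak continuity, this gives continuity in $H_s$. ∎

### Proof of Theorem 3

We use three standard estimates. First, since $s-1>d/2$,
$$\|fw\|_{H^\nu}\lesssim\|f\|_{H^{s-1}}\|w\|_{H^\nu}\qquad(|\nu|\le s-1).\tag{5.2}$$
Next, for scalar $P\in OPS^\nu$,
$$\|[P,f]w\|_{L^2}\lesssim\|f\|_{W^{1,\infty}}\|w\|_{H^{\nu-1}}+\|f\|_{H^\nu}\|w\|_{L^\infty}\qquad(\nu>0),\tag{5.3}$$
$$\|[P,f]w\|_{L^2}\lesssim\|f\|_{H^s}\|w\|_{H^{\nu-1}}\qquad(0\le\nu\le s).\tag{5.4}$$
These two are [T1, Proposition 3.6.A] and [T2, Proposition 4.2].

For a symmetric matrix function $f$, write
$$\Lambda^\nu(f\partial_jw)=[\Lambda^\nu,f]\partial_jw+f[\Lambda^\nu,\partial_j]w+f\partial_j\Lambda^\nu w.\tag{5.5}$$
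The middle term vanishes for $\Lambda=(1-\Delta)^{1/2}$. By integration by parts, the pairing of the last term with $\Lambda^\nu w$ is at most $C\|\nabla f\|_\infty\|w\|_\nu^2$ in absolute value.

Let $\|u\|_s,\|v\|_s\le N$ and $w=u-v$. Then
$$g(u)-g(v)=-\Pi\sum_j\big(\mathsf M_j(w)\partial_ju+\mathsf M_j(v)\partial_jw\big).$$
From (5.2), (5.4) and (5.5) we get
$$\|g(u)-g(v)\|_{\nu-1}\le C_N\|w\|_\nu\qquad(\nu=s-\tfrac12,\ s),\tag{5.6}$$
$$|\langle g(u)-g(v),w\rangle_{s-1}|\le C_N\|w\|_{s-1}^2.\tag{5.7}$$
From (5.3) and (5.5) we get
$$|\langle g(u),u\rangle_\nu|\le C_\nu\mathcal B(u)\|u\|_\nu^2\qquad(u\in H_\infty,\ \nu\ge s).\tag{5.8}$$

Take $\theta=s-1$, $g_n(u)=P_ng(P_nu)$, $F_n=g_n+b$ and $G_n=h$. By (5.6), $g_n(u)\to g(u)$ in $H_{s-1}$, and
$$\|g_n(u)\|_{s-1}\le C_N,\qquad\|g_n(u)-g(u)\|_{s-3/2}\le C_Nn^{-1/2}.\tag{5.9}$$

We now check the hypotheses of Theorem 1. The contributions of $b$ and $h$ are covered directly by (2.3) and (2.4).

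- **(N1).** If $u_n\to u$ in $H_{s-1}$ and $u_n$ is bounded in $H_s$, then $u_n\to u$ in $H_{s-1/2}$. By (5.6) and (5.9), $g_n(u_n)\to g(u)$ in $H_{s-3/2}$, hence weakly in $H_{s-1}$. Dominated convergence gives the integrated statement.
- **(N2).** This follows from (5.6) and the boundedness of $P_n:H_{s-1}\to H_s$.
- **(N4).** Use (5.7), (5.9) and $|\langle f,w\rangle_{s-1}|\le\|f\|_{s-3/2}\|w\|_{s-1/2}$. One may take $\lambda_{n,l}=(n\wedge l)^{-1/2}$.
- **(N3), (H), (T).** Apply (5.8) to $P_nu$. By Sobolev embedding, $\mathcal B(P_nu)\le C\|u\|_s$ and $\mathcal B(P_nu)\to\mathcal B(u)$. So (N3) and (H) hold, and (T) holds with $\kappa=C(1+\mathcal B+k)$.

Theorems 1 and 2 now give the first assertion.

For the variable-coefficient assertion, let $r$ be the order of $A_1$, and take instead $\Lambda=(1-A_1^2)^{1/(2r)}$. By Seeley's theorem on powers of positive elliptic operators [Se], $\Lambda^\nu\in OPS^\nu$ for all real $\nu$. So $\Lambda$ generates the Sobolev scale, with equivalent norms.

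Take $\Gamma=\Lambda^{2\sigma}$. For $A_1$ we have $\Gamma_1=\Gamma_2=0$, since $A_1$ commutes with $\Lambda$. For the other $A_k$, absorb $S_0$ into $S_1$ and use the computation for type (b). Thus (L) holds. In (5.5), the middle term now has $L^2$-norm at most $C\|f\|_\infty\|w\|_\nu$. The rest of the proof is unchanged. ∎

### The models

- **MHD and Euler.** For $u=(V,Z)$, take the Leray projection in both components, $b=0$, and $\mathsf M_j(u)=\begin{pmatrix}V_j\,\mathrm{Id}&-Z_j\,\mathrm{Id}\\-Z_j\,\mathrm{Id}&V_j\,\mathrm{Id}\end{pmatrix}$. For Euler, keep only the first block. Any viscosity goes into $\mathcal E$.
- **SQG and CCF.** Take $b=0$. Let $\mathsf M_j(u)=(\mathcal R^\perp u)_j$ for SQG, and let $\mathsf M_1$ be the Hilbert transform for CCF.
- **KdV.** Take $\mathsf M_1(u)=u$, $b=0$ and $\mathcal E=-\partial^3$.
- **Aggregation–diffusion.** For a kernel $\varphi$ with $\widehat\varphi$ of order $-2$, take $\mathsf M_j(u)=\gamma\,\partial_j\varphi*u$ and $b(u)=-\gamma u\,(\Delta\varphi*u)$. The Sobolev product estimates give (2.3) and (2.4), with $k=C\mathcal B$.
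- **Camassa–Holm type.** Take $\mathsf M_1(u)=u$ and $b(u)=-\partial(1-\partial^2)^{-1}\big(\sum_{i=1}^4a_iu^i+a(\partial u)^2\big)$. The bound (2.3) at $\nu=s-1$ uses (5.2) at index $s-2$, which is allowed because $s>3/2$. The other bounds follow from the product estimates, with $k=C(1+\|u\|_{W^{1,\infty}})^3$.

## 6. Proof of Theorem 4

The second moments follow an explosive birth–death chain. This mechanism, and the uniqueness argument in Step 1, are modelled on the work of Barbato, Flandoli and Morandin on dyadic models [BFM]. Step 4 upgrades loss of energy in the mean to almost sure, instantaneous breakdown.

We allow complex data and identify $L^2$ with $\ell^2(\mathbb Z)$ through $e_n=e^{inx}$. Put
$$\alpha_n=(n+\tfrac12)\big(\langle n\rangle\langle n+1\rangle\big)^{(r-1)/2},\qquad c_n=\alpha_n^2,\qquad Ue_n=\alpha_ne_{n+1}.$$
Then $A_1=i(U+U^*)$ and $A_2=U-U^*$. With $Z=\beta_2+i\beta_1$, the Itô form of (2.5) is
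$$du_n=-(c_{n-1}+c_n)u_n\,dt+\alpha_{n-1}u_{n-1}\,dZ-\alpha_nu_{n+1}\,d\overline Z.\tag{6.1}$$
Define the symmetric difference operator
$$(\mathcal D\phi)_n=2c_n(\phi_{n+1}-\phi_n)-2c_{n-1}(\phi_n-\phi_{n-1}).$$
For finitely supported real $\phi$, Itô's formula gives
$$d\sum_n\phi_n|u_n|^2=\sum_n(\mathcal D\phi)_n|u_n|^2\,dt+dM^\phi,\tag{6.2}$$
where
$$d\langle M^\phi\rangle\le C\Big(\sum_n|\alpha_n|\,|\phi_{n+1}-\phi_n|\,|u_n|\,|u_{n+1}|\Big)^2dt.$$

**Step 1: local uniqueness in $L^\infty_tL^2$.** Let $w$ be the difference of two solutions with the same datum. Let $\rho$ be a bounded stopping time up to which both are defined and $\|w\|$ is bounded by a constant. Put
$$q_n=\mathbb E\int_0^\rho e^{-t}|w_n|^2\,dt.$$
By (6.2), $q\le\mathcal Dq$. The nonnegative sequence $q$ is summable, so it attains its maximum. At that index $\mathcal Dq\le0$. Hence $q=0$, and uniqueness follows by localization.

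**Step 2: a global solution that loses energy.** Define
$$\psi_n=\sum_{j\ge|n|}\frac{j+1/2}{2c_j}.$$
Since $c_j\asymp\langle j\rangle^{2r}$ and $r>1$, the series converges, and $\psi_n\to0$ as $|n|\to\infty$. Using $c_{-n-1}=c_n$, we find $2c_n(\psi_{n+1}-\psi_n)=-(n+\frac12)$ for all $n$. Thus $\mathcal D\psi=-1$.

Given $v\in\ell^2$, solve (6.1) for $|n|\le R$ with initial values $v_n$, keeping all other coordinates equal to zero. Formula (6.2) remains valid for $\phi$ supported in $[-R,R]$.

For $\phi=1_{[-R,R]}$, the martingale vanishes and the drift is nonpositive. For $\phi=\psi1_{[-R,R]}$, we have $\mathcal D\phi\le-1$ on $[-R,R]$. Hence the truncated solution $u^R$ satisfies
$$\|u^R(t)\|\le\|v\|\ \text{ a.s.},\qquad\mathbb E\int_0^\infty\|u^R\|^2\,dt\le\sum_n\psi_n|v_n|^2.\tag{6.3}$$

Take a weak limit point in $L^2(\Omega\times\mathbb R_+;\ell^2)$. Each equation in (6.1) is linear and involves only three coordinates. So the limit has a version with continuous coordinates that solves (6.1). It is adapted to the Brownian filtration and satisfies (6.3).

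By Step 1, this solution depends linearly on $v$. Extending from a countable dense set of data, we can write it as $\Phi_tv$, where $\Phi_t$ is a random linear contraction of $\ell^2$. In particular,
$$\int_0^\infty\mathbb E\|\Phi_te_n\|^2\,dt\le\psi_n.\tag{6.4}$$
The vectors whose norm is preserved form a closed subspace,
$$\mathcal N_t=\{v:\|\Phi_tv\|=\|v\|\}=\ker(1-\Phi_t^*\Phi_t).$$

**Step 3: regular solutions conserve energy.** Let $(u,\tau)$ be as in the theorem. In (6.2), take $\phi_n=\chi(n/R)$, where $\chi\in C_c^\infty$ equals one near zero. Then
$$|(\mathcal D\phi)_n|\lesssim R^{2r-2},\qquad|\alpha_n|\,|\phi_{n+1}-\phi_n|\lesssim R^{r-1},$$
and both sequences are supported where $|n|\asymp R$.

The total drift and the quadratic variation on $[0,\tau]$ are therefore bounded by
$$C\Big(1+\sup_{t\le\tau}\|u\|^2\Big)\int_0^\tau\sum_{|n|\gtrsim R}\langle n\rangle^{2r-2}|u_n|^2\,dt.$$
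This tends to zero a.s. as $R\to\infty$. Hence $\|u(t)\|=\|u^0\|$ for $t\le\tau$. By Step 1, $u(t)=\Phi_tu^0$ on this interval, so
$$\mathbb P(\tau>t)\le\mathbb P(u^0\in\mathcal N_t).\tag{6.5}$$

**Step 4: translations and analyticity.** Let $T_ye_n=e^{iny}e_n$. Conjugating (6.1) by $T_y$ multiplies $Z$ by a constant of modulus one, which preserves its law. The solution is unique and is a measurable function of the Brownian path. Therefore $\mathbb P(T_yu^0\in\mathcal N_t)$ does not depend on $y$.

Since $u^0$ is analytic, the map $y\mapsto(1-\Phi_t^*\Phi_t)T_yu^0$ is real-analytic. If it vanishes on a set of positive measure, it vanishes identically. Taking Fourier coefficients in $y$ then shows that $e_n\in\mathcal N_t$ whenever $u_n^0\ne0$.

For every such $n$, Fubini's theorem gives
$$\mathbb P(u^0\in\mathcal N_t)=\mathbb E\,\frac1{2\pi}\int_0^{2\pi}1_{\{T_yu^0\in\mathcal N_t\}}\,dy\le\mathbb P(e_n\in\mathcal N_t)\le\mathbb E\|\Phi_te_n\|^2.$$
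Integrating in $t$ and using (6.4) and (6.5), we obtain $\mathbb E\tau\le\psi_n$ whenever $u^0_n\ne0$. There are infinitely many such $n$, and $\psi_n\to0$. Hence $\tau=0$ a.s. ∎
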